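# Exact Curie temperature of anisotropic ferromagnetic films with free surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniaxial model of classical $D$-component spins, $D\to\infty$, is considered for films with free surfaces in which bonds connect only adjacent layers: simple cubic (111) and body-centered cubic (001) films. The self-consistency equations are shown to possess a first integral that eliminates the inhomogeneous gap parameter. For any anisotropy and any number of layers $N$, the Curie temperature is thereby expressed through two integral equations in which $N$ is only a parameter. Two closed formulas with proved error bounds follow. For $\kappa N\gg1$, where $\kappa$ is the inverse transverse correlation length, $T_c$ is found up to terms exponentially small in $\kappa N$. For $\kappa N\ll1$, all terms of order $1/N$ in $1/T_c$ are found, including the case where $T_c$ is reduced by a finite fraction of its bulk value. The number that was previously fitted in this regime is calculated and turns out to depend on anisotropy and thickness.

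PACS numbers: 64.60.Cn, 75.10.Hk, 75.70.Ak

## I. Introduction

An isotropic ferromagnetic film is two dimensional at long wavelengths and does not order. The Curie temperature of a weakly anisotropic film is therefore decided by both its thickness and its anisotropy. Garanin [1–3] studied this problem for the Hamiltonian

$$
\mathcal H=-\frac12\sum_{ij}J_{ij}\Big(m_{zi}m_{zj}+\eta\sum_{\alpha=2}^Dm_{\alpha i}m_{\alpha j}\Big),\qquad|\mathbf m_i|=1,\tag{1.1}
$$

with $\eta<1$ and $D\to\infty$, the anisotropic spherical model (ASM). For a simple cubic (sc) film of thickness $L$ with free (001) surfaces he obtained

$$
\theta_c^{-1}-P(\eta)\cong\begin{cases}\dfrac{\pi^2[P(\eta)+\eta P'(\eta)]}{6L^2},&\kappa_cL\gg1,\\[3mm]\dfrac3{\pi L}\ln\dfrac1{a_3\kappa_cL},&\kappa_cL\ll1.\end{cases}\tag{1.2}
$$

Here $\theta$ is the temperature in units of the bulk mean-field $T_c$, $P$ is the lattice Green function, and $\kappa_c^2=6(1/\eta-1)$. The number $a_3\approx0.35$ is a fit [3], and the crossover between the two lines was found numerically. The obstacle to an analytical treatment is the gap parameter $G_n$, which varies from layer to layer and has to be determined self-consistently.

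The same obstacle arises in the theory of critical Casimir forces. Bray and Moore [4] solved the critical half-space in the continuum limit, and precise numerical solutions exist for isotropic films [5,6]. The closest analytical work is that of Rutkevich and Diehl [7], reviewed in Ref. [8]. They replaced the self-consistent potential by scattering data and found these data for the half-space in the scaling limit. They also determined the low-temperature scaling asymptotics of the film spectrum. To my knowledge, no exact solution has been given for films of arbitrary thickness, either on a lattice or in the scaling limit.

The purpose of this paper is to show that the problem becomes solvable if the film is cut so that no bonds lie within a layer. The idea is suggested by the integrability of the static classical spin chain with exchange anisotropy [9]. The lateral wave vector plays the role of that chain's component index. The use of spectral data is in the spirit of Ref. [7], and the conversion of $N$ algebraic conditions into integral equations is familiar from the Bethe ansatz [10].

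Section II states the equations of the model. In Sec. III the first integral and the exact equations for $T_c$ are derived. Sections IV and V give the closed formulas, Eqs. (4.1) and (5.1), that supersede the two lines of Eq. (1.2) for these films. Section VI compares them with earlier results. Estimates needed in Sec. V are proved in the Appendix.

## II. Basic relations

Let each spin have half of its nearest neighbors in each adjacent layer. The phase of the interlayer structure factor can be removed by a gauge transformation. Its modulus is $\gamma_{\mathbf q}=|1+e^{iq_1}+e^{iq_2}|/3$ for sc (111) films and $\gamma_{\mathbf q}=|\cos q_1\cos q_2|$ for body-centered cubic (bcc) (001) films. Averages over $\mathbf q$ are denoted by $\langle\ldots\rangle$, and $\lambda\equiv\eta^2\gamma_{\mathbf q}^2$.

For $\theta\ge\theta_c$, the ASM equations [1,11] give the transverse correlation function as $\sigma_{nn'}(\mathbf q)=2\theta R_{nn'}(\sqrt\lambda)$, where

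$$
\hat R(z)=(\hat u-z\hat A)^{-1},\qquad\hat u=\mathrm{diag}(u_n),\quad u_n=2/G_n,\quad A_{nn'}=\delta_{|n-n'|,1}.\tag{2.1}
$$

The $u_n$ obey the constraints

$$
2\theta\langle R_{nn}(\sqrt\lambda)\rangle=1,\qquad n=1,\ldots,N.\tag{2.2}
$$

The matrix $\hat u-\hat A$ is positive above $T_c$ and acquires a zero eigenvalue at $T_c$. Equations (2.2) make the strictly concave function $2\theta\langle\ln\det(\hat u-\sqrt\lambda\hat A)\rangle-\sum u_n$ stationary (cf. Ref. [5]). Their solution is thus unique and symmetric, $u_n=u_{N+1-n}$. Throughout, $N\ge2$ and $0<\eta<1$.

The lattice enters through

$$
P(\eta)=\langle(1-\lambda)^{-1/2}\rangle,\qquad Q(\eta)=\langle(1-\lambda)^{-1}\rangle\cong\rho_0\ln(c_0/\kappa^2),\tag{2.3}
$$

where $\kappa^2\equiv1-\eta^2$ and the last form holds for $\kappa\ll1$. The bulk Curie temperature is $1/P(\eta)$. The probability density $\rho$ of $\gamma_{\mathbf q}^2$ follows from the density of states of the triangular or square lattice. It is bounded away from zero on $[0,1]$, and it is smooth except for one integrable singularity away from $\gamma^2=1$. With $\rho_0\equiv\rho(1)$, one has $\rho_0=3\sqrt3/(4\pi)$ and $c_0=8$ for sc films, and $\rho_0=1/\pi$ and $c_0=16$ for bcc films.

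Only two elements of $\hat R$ will be needed. With $s=z^2$, define

$$
r(s)=R_{11},\qquad g=R_{1N}=\frac{z^{N-1}}{\det(\hat u-z\hat A)}\propto\frac{z^{N-1}}{\prod_j(z_j^2-s)},\qquad r_\pm=r\pm g.\tag{2.4}
$$

The poles $1\le z_1<z_2<\ldots$ are the inverse positive eigenvalues of the tridiagonal matrix $\hat u^{-1/2}\hat A\hat u^{-1/2}$. The Curie point corresponds to $z_1=1$.

The $j$th eigenvector has $j-1$ nodes and hence parity $(-1)^{j-1}$. Thus $z_j$ is a pole of $r_+$ for odd $j$ and of $r_-$ for even $j$. Each of $zr_\pm$ is a positive combination of terms $z/(1-\zeta z)$ with real $\zeta$, so it maps the upper half-plane into itself.

## III. Films of arbitrary thickness

Let $\psi_n=R_{1n}(z)$, with $\psi_0=1/z$ and $\psi_{N+1}=0$. Then $u_n\psi_n=z(\psi_{n-1}+\psi_{n+1})$ for $1\le n\le N$. Let $\chi_n$ be the same sequence with $z$ replaced by $w=\sqrt\lambda$. Let $\phi_n$ solve the recurrence for $w$ with $\phi_0=0$ and $\phi_1=1$, so that $R_{nn}(w)=\phi_n\chi_n$. For $\zeta=\phi$ or $\chi$, put

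$$
U_n[\zeta]=z\zeta_n\psi_{n+1}-w\zeta_{n+1}\psi_n,\qquad\tilde U_n[\zeta]=z\zeta_{n+1}\psi_n-w\zeta_n\psi_{n+1}.
$$

Eliminating $u_n$ between the two recurrences gives $U_n=-\tilde U_{n-1}$. Direct multiplication gives

$$
U_n[\phi]U_n[\chi]-\tilde U_n[\phi]\tilde U_n[\chi]=(s-\lambda)(\phi_n\chi_n\psi_{n+1}^2-\phi_{n+1}\chi_{n+1}\psi_n^2).
$$

Sum this over $0\le n\le N$. Since $\tilde U_N[\chi]=0$, the left side collapses to $U_0[\phi]U_0[\chi]=(\lambda/s)r(\lambda)-r(s)$. Hence

$$
\sum_{n=1}^NR_{nn}(w)(\psi_{n-1}^2-\psi_{n+1}^2)=\frac{r(s)-r(\lambda)}{s-\lambda}+\frac{r(\lambda)}s.\tag{3.1}
$$

Now apply $2\theta\langle\ldots\rangle$. By Eq. (2.2) the sum collapses a second time, to $1/s+r^2-g^2$. The result is the first integral

$$
h^2\equiv-(r_+-F)(r_--F)=2\theta\Big\langle\frac{r(\lambda)}{s-\lambda}\Big\rangle-F^2,\qquad F(s)\equiv\theta\Big\langle\frac1{s-\lambda}\Big\rangle.\tag{3.2}
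$$

The right side of Eq. (3.2) is regular at the poles $z_j$, and $sh^2\to1$ at infinity. Regularity requires

$$
r_-(z_j)=F(z_j^2)\quad(j\text{ odd}),\qquad r_+(z_j)=F(z_j^2)\quad(j\text{ even}).\tag{3.3}
$$

In particular, $\theta_cQ(\eta)=r_-(1)$. The critical trilayer has $r_-=1/u_1$ and $r_+=1/[u_1(1-s)]$, and Eq. (2.2) gives $u_1=\theta_c(Q+1)$. Therefore

$$
\theta_c^{-1}=\sqrt{Q(Q+1)}\qquad(N=3).\tag{3.4}
$$

For general $N$, consider $v_\pm=z(r_\pm-F)$. Both functions map the upper half-plane into itself, because $zr_\pm$ and $-zF$ do. Taking $\sqrt{v_\pm}$ in the first quadrant, fix the sign of $h$ and define a phase $\Phi$ by

$$
izh=\sqrt{v_+}\sqrt{v_-},\qquad V=\tfrac12(\sqrt{v_+}+\sqrt{v_-})^2,\qquad e^{-i\Phi}=-\frac V{zg}.\tag{3.5}
$$

The branch is $\mathrm{Re}\,\Phi=\pi-\arg V+\arg(zg)$, where $0<\arg V<\pi$ and $\arg(zg)=0$ on $(0,z_1)$. Thus $\mathrm{Re}\,\Phi$ is bounded. Since $2zg=v_+-v_-$, one has $\mathrm{Im}\,\Phi>0$. From $V=z(r-F+ih)$ it follows that

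$$
g\cos\Phi=F-r,\qquad g\sin\Phi=h.\tag{3.6}
$$

Write $\Phi=\alpha+i\epsilon$. Its values on the boundary of the first quadrant of $z$ are as follows.

(i) On the imaginary axis $h^2$ and $r-F$ are real. Hence $zh>0$, $\arg V=\pi/2$, and $\alpha=(N+1)\pi/2$.

(ii) For real $z>\eta$, both $v_\pm$ increase between their poles. On $(\eta,z_1)$ one has $v_-<0$ by Eq. (3.3). The function $v_+$ runs there from $-\infty$ to $+\infty$ and has a single zero $z_0$. On $(\eta,z_0)$, therefore, $h$ is imaginary and $\alpha=0$.

(iii) For $z>z_0$ one has $v_+v_-<0$. Indeed, by Eq. (3.3) each function changes sign at the poles of the other, and $v_+v_-\to-1$ excludes a further zero beyond the last pole. Thus $h$ and $\Phi$ are real, and $\Phi(z_j)=j\pi$.

(iv) On $(0,\eta)$ one has $\mathrm{Im}\,F=-f$, where $f=\pi\theta\rho(s/\eta^2)/\eta^2>0$. Here $r$ is real and $g>0$. Equations (3.6) give $0<\alpha<\pi$ and

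$$
g\sin\alpha\sinh\epsilon=f,\qquad h=f(\coth\epsilon+i\cot\alpha).\tag{3.7}
$$

Choose $z_*\in[z_0,z_1]$ and put $\tau=\sqrt{s-z_*^2}$. By (iii), $\Phi$ and $h$ extend by reflection to $\mathrm{Re}\,\tau>0$. In this half-plane $\mathrm{Re}\,h\ge0$, since the bounded harmonic function $\arg h$ has boundary values in $[-\pi/2,\pi/2]$. By Eq. (3.2), $h$ has only finitely many singular boundary points, all weaker than poles. The Poisson formula then yields

$$
\Phi=(N+1)\arctan\frac\tau{z_*}+\frac2\pi\int_0^{z_*}\frac{\tau\alpha\,da}{\tau^2+a^2},\qquad h=\frac2\pi\int_0^{z_*}\frac{\tau\,\mathrm{Re}\,h\,da}{\tau^2+a^2}.\tag{3.8}
$$

The boundary values are taken at $s=z_*^2-a^2+i0$. The behavior of $h$ at infinity gives $(2/\pi)\int\mathrm{Re}\,h\,da=1$.

Now take $z_*=z_0$, let $\tau\to ia$, and use Eq. (3.7). With $\mu^2=z_0^2-\eta^2$ and $\rho_a=\rho[(z_0^2-a^2)/\eta^2]$, one obtains the closed system

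$$
\begin{aligned}\epsilon(a)&=(N+1)\,\mathrm{artanh}\frac a{z_0}+\frac{2a}\pi\,\mathrm{p.v.}\!\int_\mu^{z_0}\frac{\alpha(a')\,da'}{a'^2-a^2},\\ \rho_a\cot\alpha(a)&=\frac{2a}\pi\,\mathrm{p.v.}\!\int_\mu^{z_0}\frac{\rho_{a'}\coth\epsilon(a')\,da'}{a'^2-a^2}.\end{aligned}\tag{3.9}
$$

At the Curie point $\Phi(1)=\pi$. With $z_0=\cos k$, this condition and the normalization of $h$ read

$$
(N+1)k+\frac{2\sin k}\pi\int_\mu^{z_0}\frac{\alpha(a)\,da}{\sin^2k+a^2}=\pi,\qquad\theta_c^{-1}=\Big\langle\frac{\coth\epsilon(a)}a\Big\rangle,\tag{3.10}
$$

where $a=\sqrt{\cos^2k-\lambda}$ inside the average.

Equations (3.9) and (3.10) are exact for every $N$ and $\eta$, and they no longer contain the gap parameter. Its profile can be recovered afterwards from $r=F-h\cot\Phi=1/(u_1-s/(u_2-\ldots))$. For $\eta\to0$ the integration interval shrinks to a point, which leaves the mean-field result $\theta_c=\cos[\pi/(N+1)]$.

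## IV. Thick films

Let $\eta\ge1/2$, let $y\equiv\kappa N$ exceed a sufficiently large constant, and put $E=e^{-2y}\ln^2y$. It will be shown that, uniformly in $N$ and $\eta$,

$$
\theta_c^{-1}=\frac1{\cos k}P\Big(\frac\eta{\cos k}\Big)+O\Big(\frac EN\Big),\qquad(N+1)k+\delta(k)=\pi+O(E).\tag{4.1}
$$

The surface phase shift is explicit:

$$
\delta(k)=\frac{2\sin k}\pi\int_0^\infty\frac{\ln[W(\sin k)/W(t)]}{t^2-\sin^2k}\,dt,\qquad W(t)=\Big\langle\frac{\cos^2k+t^2}{a(a^2+t^2)}\Big\rangle.\tag{4.2}
$$

From here on, $c$ and $C$ denote positive constants whose values may change from line to line.

The first step is to bound $g_*\equiv g(z=\eta)$. Equation (3.10) gives $k\le\pi/(N+1)$, so $N\mu\ge y-\pi^2/y$. Since $g$ increases on $(0,1)$, Eq. (3.7) gives

$$
\mathrm{Re}\,h\le f+f/\sinh\epsilon\le f+g\le f+g_*\qquad(0<z<\eta).
$$

Evaluate Eqs. (3.8) at $\tau=i(\mu-1/N)$, which lies in region (ii). There $\epsilon\ge N\mu-1$ and $|h|\le C(\theta+g_*)\ln y$. Since $g_*\le g=|h|/\sinh\epsilon$, it follows that $g_*\le C\theta e^{-y}\ln y$.

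Next, $\alpha\ge0$ and $\Phi(z_j)=j\pi$ imply $z_j\le z_0/\cos[j\pi/(N+1)]$. These upper bounds are the poles of the uniform chain $u_n=2z_0$. Each factor $(z_j^2-\eta^2)/(z_j^2-s)$ in $g/g_*$ increases with $z_j$ for $s<\eta^2$. Hence $g/g_*$ is bounded by its value for that chain, where

$$
g\propto\frac{\sinh2\varkappa}{\sinh(N+1)\varkappa},\qquad\tanh\varkappa=a/z_0.
$$

The logarithmic derivative of this expression with respect to $\varkappa$ is at most $1/\mu-(N-1)\le-N/2$. Therefore $g\le g_*e^{-N(a-\mu)/2}$, and

$$
f(\coth\epsilon-1)\le\frac f{2\sinh^2\epsilon}\le\frac{g^2}{2f}\le C\theta Ee^{-N(a-\mu)}.\tag{4.3}
$$

Integration over $a$ proves the first of Eqs. (4.1).

For the second, note that $\tilde W\equiv sh/\tau$ equals $W(\tau)$ with a factor $\theta\coth\epsilon$ inserted in the average. It has no zeros in the half-plane and tends to 1 at infinity. Its phase at $\tau=ia$ is $-\beta$ for $\mu<a<z_0$ and zero otherwise, where $\cot\beta=\cot\alpha\tanh\epsilon$. Thus

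$$
\ln\tilde W(t)=\frac2\pi\int\frac{a\beta\,da}{t^2+a^2},\qquad\int\frac{\beta\,da}{\tau^2+a^2}=\int_0^\infty\frac{\ln[\tilde W(\tau)/\tilde W(t)]}{t^2-\tau^2}\,dt.\tag{4.4}
$$

The second relation is verified by inserting the first.

By Eq. (4.3), $|\alpha-\beta|\le\frac12\ln\coth\epsilon\le CE$. The ratio $\tilde W/(\theta W)$ is a mean of $\coth\epsilon$ with weight $1/[a(a^2+t^2)]$, so $|t\,\partial_t\ln(\tilde W/W)|\le CE$. Replacing $\alpha$ by $\beta$ in Eq. (3.10), and then $\tilde W$ by $W$, thus costs $O(E)$. This completes the proof.

At fixed $\eta$, Eq. (4.1) contains all orders in $1/N$. The first terms are

$$
\theta_c^{-1}=P(\eta)+\frac{\pi^2[P(\eta)+\eta P'(\eta)]}{2(N+1+\ell)^2}+O(N^{-4}),\qquad\ell=\delta'(0).\tag{4.5}
$$

For $\kappa\ll1$ one has $W\propto t^{-1}\arctan(t/\kappa)$, in agreement with the half-space scattering amplitude of Ref. [7]. In this limit

$$
\ell\cong\frac2{\pi\kappa}\int_0^\infty\ln\frac t{\arctan t}\,\frac{dt}{t^2}\approx\frac{0.76}\kappa.
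$$

## V. Weak anisotropy

Let $\Lambda\equiv\ln[1/(\kappa N)^2]$ be large, with $\Lambda\le C_0N$ for an arbitrary fixed $C_0$, on which the constants below may depend. This range extends from the vicinity of the bulk Curie point down to any fixed fraction of it. The result is

$$
\theta_c^{-1}=P(1)+\frac{2\rho_0}{N-1}\left[\ln\frac1{2(N-1)\kappa^2}+B(\xi)+O\Big(\frac{\ln^2\Lambda}\Lambda\Big)\right].\tag{5.1}
$$

Here $\xi=\pi\rho_0/[\theta_c^{-1}-P(1)]$ is the coherence length of the ordered bulk, and

$$
B(\xi)=\lim_{t_0\to0}\left[\ln t_0+\int_{t_0}^\infty\frac{\ln[1+\xi\omega(t)]}{\xi t^2}\,dt\right],\qquad\omega(t)=\frac1{\pi\rho_0}\Big\langle\frac{t^2}{\sqrt{1-\gamma^2}\,(t^2+1-\gamma^2)}\Big\rangle.\tag{5.2}
$$

For the proof take $z_*=1$ in Eqs. (3.8), and write $t$ and $p$ in place of $\tau$ and $a$. Put $\Psi=\Phi-\pi$, $\bar\alpha=\pi-\alpha$, and $F_t=F(1+t^2)$. Then

$$
H\equiv th=1-\frac2\pi\int_0^1\frac{p^2\,\mathrm{Re}\,h\,dp}{t^2+p^2},\qquad Z\equiv\frac\Psi t=(N-1)\frac{\arctan t}t-\frac2\pi\int_0^1\frac{\bar\alpha\,dp}{t^2+p^2}.\tag{5.3}
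$$

Equations (3.6) and (3.3) become

$$
r_-=F_t+h\tan\frac\Psi2,\qquad r_+=F_t-h\cot\frac\Psi2,\qquad r_-|_{t=0}=F_0.\tag{5.4}
$$

Let $b=2\theta\rho_0$ and $m^2=1-\theta P(1)$. Smoothness of $\rho$ near 1 gives

$$
f=\frac{\pi b}2[1+O(p^2)],\qquad F_t=\frac b2\Big[\ln\frac{c_0}{t^2+\kappa^2}+O(|t|+\kappa)\Big].\tag{5.5}
$$

The first formula holds for small $p>\kappa$, and $f=0$ for $p<\kappa$. The second holds for $t=0$ and for small $|t|\ge2\kappa$.

Introduce $\hat t=Nt$, $\hat p=Np$, and $X=h(t=1/N)/b$. The Appendix proves that $X/\Lambda\to1$ for $\Lambda\to\infty$, and that

$$
|r_--F_0|\le CbX|\hat t|^2\qquad(|\hat t|\le1),\tag{5.6}
$$

$$
\epsilon\ge c\hat p,\qquad\bar\alpha\le C\hat p/X,\qquad0\le p(\mathrm{Re}\,h-f)\le C(b/N)e^{-c\hat p}\qquad(\hat p\ge X^{-10}).\tag{5.7}
$$

These bounds allow $H$ and $Z$ to be calculated to first order in $1/X$.

Let $H_\infty$ be $H$ with $\mathrm{Re}\,h$ replaced by $f$, and let $\beta_\infty=\arg H_\infty(ip)$. For small $|t|\ge2\kappa$ one has $H_\infty=m^2+O(b|t|)$. Both $H-H_\infty$ and the last term of $Z$ have the form

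$$
-\frac2\pi\int_0^1\frac{p\,\varphi(p)\,dp}{t^2+p^2},
$$

with $\varphi=p(\mathrm{Re}\,h-f)$ and $\varphi=\bar\alpha/p$, respectively.

For $|\hat t|\ge X^{-4}$, the range $\hat p<X^{-10}$ contributes at most $Cb/(NX)$ and $CN/X^2$ to these integrals. This follows from $\int_0^{1/N}\mathrm{Re}\,h\,dp\le\pi H(1/N)$ and $\bar\alpha\le\pi$. Setting $t=1/N$ and using Eq. (5.7) gives $m^2=(b/N)[X+O(1)]$. Hence $\beta_\infty\le C\hat p/X$ for $\hat p\ge X^{-4}$.

At $t=ip$ the real parts of the two integrals are Hilbert transforms of $\varphi$. Consider an octave $p_1<p<2p_1$ with $Np_1\ge X^{-4}$. The part of the integral over $(p_1/2,4p_1)$ has a root mean square of at most $C\sup\varphi$, the supremum being taken over that interval, because the Hilbert transform is bounded in $L^2$. The remaining part is estimated directly from Eq. (5.7) and $\bar\alpha\le\pi$. Thus, in the root mean square on each octave,

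$$
|\epsilon-(N-1)\,\mathrm{artanh}\,p|\le C\hat p\,\frac{\ln X}X,\qquad|\mathrm{Re}(H-H_\infty)|\le\frac{Cb\ln X}{N(1+\hat p^2)}.\tag{5.8}
$$

Now evaluate Eqs. (5.3) at $t_*=1/(NX)$. At this point the range $\hat p<X^{-4}$ is negligible, by the same two inequalities as above.

In $H$, use $|\coth\epsilon-\coth\hat p|\le|\epsilon-\hat p|/\sinh^2c\hat p$. There are $O(\ln X)$ octaves below $\hat p=1$, and those above it are exponentially suppressed. Therefore, up to $O[b\ln^2X/(NX)]$,

$$
H(t_*)=m^2-b\int_0^\infty\frac{p^2(\coth Np-1)}{t_*^2+p^2}\,dp=m^2-\frac bN\ln\frac1{2Nt_*}.\tag{5.9}
$$

In $Z$, use $pf\cot\bar\alpha=\mathrm{Re}\,H$ and $pf\cot\beta_\infty=\mathrm{Re}\,H_\infty$. These give

$$
|\bar\alpha-\beta_\infty|\le C(\hat p/X)^2\,|\mathrm{Re}(H-H_\infty)|/(pf).
$$

By Eq. (5.8), replacing $\bar\alpha$ by $\beta_\infty$ changes $Z(t_*)$ by $O(N\ln^2X/X^2)$. The integral of $\beta_\infty$ is given by Eq. (4.4) with $1/H_\infty$ in place of $\tilde W$.

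Setting $\eta=1$ changes $H_\infty$ and $t\,\partial_tH_\infty$ by only $O(b\kappa)$ on the real axis. It gives $H_\infty=m^2[1+\xi\omega(t)]$, where $\xi=\pi b/(2m^2)$ and $\omega=t+O(t^2)$. Since $\xi t_*\sim X^{-2}$, one finds, up to $O(N\ln^2X/X^2)$,

$$
Z(t_*)=N-1-\frac2\pi\int_0^\infty\frac{\ln[H_\infty(t)/H_\infty(t_*)]}{t^2-t_*^2}\,dt=N-1-\frac b{m^2}[B(\xi)-\ln t_*].\tag{5.10}
$$

The last bracket is $O(\ln X)$.

Finally, Eqs. (5.4)–(5.6) give $b\ln(t_*^2/\kappa^2)=H(t_*)Z(t_*)+O(b/X)$. On inserting Eqs. (5.9) and (5.10), the auxiliary scale $t_*$ cancels:

$$
\frac{(N-1)m^2}b=\ln\frac1{2N\kappa^2}+B(\xi)+O\Big(\frac{\ln^2X}X\Big).
$$

This is Eq. (5.1), since replacing $N$ by $N-1$ under the logarithm is within the error.

The constants can be checked against the trilayer, although it lies outside the proved range. For $\kappa\to0$ one has $B(0)=\frac12\ln c_0$, and Eq. (5.1) with $N=3$ gives $\theta_c^{-1}-Q=P(1)-\rho_0\ln(4\sqrt{c_0})$. With the Watson integrals $P(1)=1.516$ (sc) and $1.393$ (bcc), this is $0.51$ for both lattices. The exact value from Eq. (3.4) is $1/2$.

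## VI. Discussion

For the sc (111) film $L=N/\sqrt3$, and $\kappa N\cong\kappa_cL$ at weak anisotropy. The leading terms of Eqs. (4.5) and (5.1) then coincide with the two lines of Eq. (1.2). The first line, however, has a relative error of order $1/(\kappa N)$, whereas the error of Eq. (4.1) is exponentially small.

The second line is changed in form. Put $x=N[\theta_c^{-1}-P(1)]/(2\rho_0)$. Near the bulk Curie point $\xi\gg1$ and $B\cong1-\ln\xi$, so that Eq. (5.1) becomes

$$
x\cong\ln\frac1{y^2}+\ln\frac{ex}\pi,\qquad\text{i.e.,}\qquad a_3\cong\sqrt{\frac\pi{ex}}.\tag{6.1}
$$

Thus $a_3$ is not a constant, and the shift of $T_c$ contains a term proportional to $N^{-1}\ln\ln(1/\kappa N)$. The fitted value $0.35$ corresponds to $x\approx9$.

In the scaling limit $y^2$ is the lowest scaled eigenvalue of the isotropic film. Its low-temperature asymptote was obtained in Ref. [7], and no priority is claimed for this limiting case. What Eq. (5.1) adds is the lattice function $B(\xi)$, which covers a substantial suppression of $T_c$, and the error bound.

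The crossover region $y\sim1$ has so far been accessible only through numerical solution for all the $G_n$. It is described by Eqs. (3.9) and (3.10). Measuring $a$, $\mu$, and $k$ in units of $1/N$ and formally letting $N\to\infty$ gives the lattice-independent equations

$$
\begin{gathered}\epsilon(a)=a+\frac{2a}\pi\,\mathrm{p.v.}\!\int_\mu^\infty\frac{\alpha(a')\,da'}{a'^2-a^2},\qquad\cot\alpha(a)=\frac{2a}\pi\,\mathrm{p.v.}\!\int_\mu^\infty\frac{\coth\epsilon(a')\,da'}{a'^2-a^2},\\ k+\frac{2k}\pi\int_\mu^\infty\frac{\alpha\,da}{k^2+a^2}=\pi,\qquad y^2=\mu^2+k^2,\qquad x=\int_\mu^\infty(\coth\epsilon-1)\,da-\mu.\end{gathered}\tag{6.2}
$$

They represent the crossover function $x(y)$ parametrically in $\mu$.

Several points remain open. I have not proved the convergence to Eqs. (6.2), nor excluded additional, unphysical solutions of the integral equations. Sections IV and V use neither property. In sc (001) films the intralayer bonds spoil Eq. (3.1), so the comparison with Refs. [1–3] relies on universality near the bulk Curie point. Finally, all results refer to $D=\infty$. The explicit surface propagators obtained here could serve as a starting point for the $1/D$ corrections.

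## Appendix: Proof of the bounds of Sec. V

Here $o(1)$ refers to $\Lambda\to\infty$, which implies $N\to\infty$.

*Lower bound on $X$.* For real $t$, Eq. (5.3) gives $\Psi<\hat t$, so $r_\pm$ have no poles for $0<\hat t<\pi$. Since $zr_-$ increases, Eq. (5.4) at $\hat t=1$ gives

$$
h\tan(\Psi/2)\ge F_0/z-F_{1/N}=\tfrac12b[\Lambda+o(1)].
$$

Hence $X\ge c\Lambda$.

*Decay of $g$.* For $\pi/4\le\arg t\le3\pi/8$ and $1\le|\hat t|\le N$, Eqs. (3.8) and (5.3) give

$$
\mathrm{Im}\,\Psi\ge c|\hat t|-C,\qquad|h|\le CbX|\hat t|.\tag{A1}
$$

By the product formula (2.4), the minimum of $|g|$ on the circle $|s-1|=p^2$ is at $s=1-p^2$. Since $|g|=|h/\sin\Psi|$, on the imaginary $t$ axis one has

$$
0\le\mathrm{Re}\,h-f\le g\le CbXe^{-c\hat p}\qquad(\hat p\ge K),\tag{A2}
$$

where $K$ is a large constant.

*Leading order.* Put $d\nu=2(\mathrm{Re}\,h-f)\,d\hat p/(\pi bX)\ge0$. In any closed sector inside $\mathrm{Re}\,t>0$,

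$$
\frac{\hat th}{bX}=\int\frac{\hat t^2\,d\nu}{\hat t^2+\hat p^2}+O\Big(\frac{|\hat t|}X\Big).\tag{A3}
$$

The left side equals 1 at $\hat t=1$. Together with Eq. (A2), this shows that $\nu$ has bounded mass and uniformly small tails.

Along a subsequence of any sequence with $\Lambda\to\infty$, therefore, $\nu$ and $\bar\alpha$ converge weakly. Then the function (A3) tends to a limit $H_0$, and $\Psi$ tends to a limit $\Psi_0$, which is nonconstant by Eq. (A1). By Eq. (5.4), the functions $[zr_\pm-F_{1/N}]/(bX)$ converge in the first quadrant of $\hat t$ to

$$
\hat r_+=-\frac{H_0}{\hat t}\cot\frac{\Psi_0}2,\qquad\hat r_-=\frac{H_0}{\hat t}\tan\frac{\Psi_0}2.
$$

Functions that map the upper half-plane into itself and converge there also converge locally uniformly across real intervals free of singularities. Hence $\hat r_-$ and $\hat t^2\hat r_+$ are analytic in $\hat t^2$ outside $[\pi^2,\infty)$. It follows that $H_0^2=-\hat t^2\hat r_+\hat r_-$ is an entire function of $\hat t^2$.

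The integral representation gives $|H_0|\le C/|\sin\arg\hat t^2|$. The subharmonic function $|H_0^2|^{1/4}$ thus has bounded averages over circles, which forces $H_0\equiv1$. This means that $\nu$ tends to a unit mass at the origin.

At $\hat t=i\hat p$ one now has $\sin\Psi_0=2i/[\hat p(\hat r_+-\hat r_-)]$, which is positive imaginary. The limit of $\bar\alpha$ therefore vanishes, and $\Psi_0=\hat t$. These limits do not depend on the subsequence, so

$$
\frac{r_--F_{1/N}}{bX}\to\frac{\tan(\hat t/2)}{\hat t},\qquad\frac{\hat t^2g}{bX}\to-\frac{\hat t}{\sin\hat t},\tag{A4}
$$

locally uniformly for $\hat t^2\notin[\pi^2,\infty)$. At $t=0$ the first relation gives $\Lambda/X\to1$. Cauchy's estimate then gives Eq. (5.6).

It remains to prove Eq. (5.7), which is done in three ranges of $\hat p$.

*Range $X^{-10}\le\hat p\le K$.* Here $p\gg\kappa$ and $F_{ip}-F_{1/N}=O(b\ln X)$. Equations (3.6) and (A4) give

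$$
\cosh(\epsilon+i\bar\alpha)-1=(r_--F)/g=(\cosh\hat p-1)[1+o(1)].
$$

Thus $\epsilon+i\bar\alpha=\hat p[1+o(1)]$, and $\sin\bar\alpha=f/(g\sinh\epsilon)\le C\hat p/X$.

*Range $K\le\hat p\le c_1X$, with $K$ large and $c_1$ small.* Up to a constant, $r(s)$ is a positive combination of terms $1/(z_j^2-s)$. Hence $r(1-p^2)\ge\mathrm{Re}\,r(1-p^2+ip^2)$. At the latter point $\arg t=3\pi/8$, and Eqs. (A1) and (A3) give

$$
r-F=-h\cot\Psi=\frac{ibX}{\hat t}\big[1+o(1)+O(c_1)+O(e^{-cK})\big].
$$

The values of $F$ at the two points differ by $O(b)$. At $t=ip$, therefore,

$$
g\cosh\epsilon\cos\bar\alpha=r-\mathrm{Re}\,F\ge cbX/\hat p.
$$

Together with Eq. (A2), this yields $\epsilon\ge c\hat p$. It also yields $\tan\bar\alpha\tanh\epsilon=f/(r-\mathrm{Re}\,F)\le C\hat p/X$.

*Range $\hat p\ge c_1X$.* Here $\bar\alpha\le\pi\le C\hat p/X$. Also $\sinh\epsilon\ge f/g\ge ce^{c\hat p}/X$, so that $\epsilon\ge c\hat p$.

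The last inequality of Eq. (5.7) follows from $\mathrm{Re}\,h=f\coth\epsilon$ in the first two ranges and from Eq. (A2) in the third.

## References

[1] D. A. Garanin, *Curie temperature of anisotropic ferromagnetic films*, arXiv preprint (June 1998).

[2] D. A. Garanin, J. Phys. A **29**, L257 (1996); cond-mat/9804043.

[3] D. A. Garanin, *Ordering in magnetic films with surface anisotropy*, cond-mat/9810182.

[4] A. J. Bray and M. A. Moore, Phys. Rev. Lett. **38**, 735 (1977); J. Phys. A **10**, 1927 (1977).

[5] H. W. Diehl, D. Grüneberg, M. Hasenbusch, A. Hucht, S. B. Rutkevich, and F. M. Schmidt, Phys. Rev. E **89**, 062123 (2014); arXiv:1402.3510.

[6] D. Dantchev, J. Bergknoff, and J. Rudnick, Phys. Rev. E **89**, 042116 (2014).

[7] S. B. Rutkevich and H. W. Diehl, Phys. Rev. E **91**, 062114 (2015); arXiv:1503.01263.

[8] H. W. Diehl and S. B. Rutkevich, Theor. Math. Phys. **190**, 279 (2017); arXiv:1512.05892.

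[9] A. P. Veselov, Theor. Math. Phys. **71**, 446 (1987); J. Moser and A. P. Veselov, Commun. Math. Phys. **139**, 217 (1991).

[10] A. Klümper, M. T. Batchelor, and P. A. Pearce, J. Phys. A **24**, 3111 (1991); C. Destri and H. J. de Vega, Phys. Rev. Lett. **69**, 2313 (1992).

[11] D. A. Garanin, J. Phys. A **29**, 2349 (1996).
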